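\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A light-cone bound on the onset of collective and cohesive motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider infinite systems of noisy self-propelled particles with finite-range interactions, with or without cohesion. We prove an alternative that holds for the particle dynamics itself, at any speed and noise and in any dimension $d\ge2$. Either the current grows at most linearly above the threshold density, $|{\bf j}|\le c(\rho-\rho_{\rm c})$ with $c$ the maximal speed of influence, or there is a miscibility gap: an arbitrarily weak dilution of a flock creates macroscopic domains of a gas whose density is lower by a finite amount. A critical point between stable homogeneous phases with an order-parameter exponent smaller than one, such as that proposed by Vicsek et al., is therefore impossible.
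\end{abstract}

\maketitle

Filaments gliding on molecular motors, shaken polar disks and rolling colloids all start to move coherently when they are made dense enough \cite{EXP}. These systems share little beyond self-propulsion, a tendency to align and a conserved number of units. One would like to know what such ingredients alone imply for the way motion sets in.

The standard setting for this question is the Vicsek model (VM) \cite{VICSEK}. Its authors reported a critical point, with an order parameter vanishing with exponent $0.45\pm0.07$ in the noise and $0.35\pm0.06$ in the density. Gr\'egoire and Chat\'e \cite{GC} concluded from larger two-dimensional simulations that this criticality is a finite-size artifact and that the transition is first order, a finding later extended to three dimensions \cite{CGGR}. Solon, Chat\'e and Tailleur \cite{SCT} recast the transition as a liquid-gas separation. They noted that the jump of the order parameter disappears at infinite size, where the first-order character shows instead in a lever rule for the current, $|{\bf j}|=c_{\rm b}(\rho-\rho_{\rm gas})$, with $c_{\rm b}$ the speed of the traveling bands. The latest simulations keep this gas binodal while revising the rest of the phase diagram \cite{DUAN}.

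Simulations, however, visit finitely many sizes and parameters, and a critical point has been defended, notably at low speed \cite{DEBATE}. Continuum theories trace the bands to an instability of the weakly ordered state, but they assume molecular chaos \cite{KINETIC} or treat fluctuations perturbatively \cite{MARTIN}. The rigorous results we know on the order of the transition concern mean-field kinetic equations \cite{MATH}.

For particles that also attract each other \cite{PHYSD}, the first-order onset found in \cite{GC} likewise rests on simulations.

In this Letter, we prove for the infinite particle system, with or without cohesion and for all parameter values, that an onset steeper than linear entails phase coexistence. The reason is that the order parameter is the current of a conserved density. A steep current would carry density variations faster than any influence can travel. The closest earlier idea is Whitham's condition that kinematic waves must not outrun the fastest signals of a continuum model \cite{WHITHAM}; related speed limits hold for linearized hydrodynamics \cite{DOYON}. For monotone lattice gases, the current is known to be Lipschitz in the density \cite{BGRS}, and we borrow from that field the use of space-time averages of step initial data \cite{AV}. Flocks are not monotone and their steady states are unknown. We replace this missing information by an extremal choice of the flock.

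We consider particles with positions ${\bf x}_i\in\mathbb R^d$, $d\ge2$, and unit headings ${\bf e}_i$. At each time step they draw new headings independently, from laws $Q_i$, and move:
\begin{equation}
{\bf x}_i^{t+1}={\bf x}_i^t+v_0\,{\bf e}_i^{t+1},\qquad v_0>0 .
\end{equation}
In the VM, $Q_i$ depends on the mean heading ${\bf u}_i=n_i^{-1}\sum_{k\sim i}{\bf e}_k$ of the $n_i$ particles within distance $r_0$ of $i$, itself included. In the plane, in complex notation, the new angle is
\begin{equation}
\arg u_i+\eta\,\xi_i\qquad\hbox{or}\qquad
\arg\left(u_i+\eta\,e^{{\rm i}\xi_i}\right)
\label{noise}
\end{equation}
for angular \cite{VICSEK} or vectorial \cite{GC} noise, with $\eta>0$ and $\xi_i$ uniform in $[-\pi,\pi]$. For angular noise and $u_i=0$ we draw a uniform heading. For $d>2$, the arc is replaced by a spherical cap and $e^{{\rm i}\xi_i}$ by a uniform unit vector.

Only three properties of these rules will be used.

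(a) $Q_i$ is determined by the headings and relative positions of the particles within distance $r_0$ of $i$.

(b) $Q_i$ belongs to a fixed, weakly compact family of laws that have densities on the unit sphere.

(c) $Q_i$ depends continuously on the configuration, except where a pair distance equals another pair distance or one of finitely many given values, or where some ${\bf u}_i$ takes one given value (zero, for angular noise). We call such configurations exceptional.

Property (a) yields a light cone of speed
\begin{equation}
c=r_0+v_0 .
\end{equation}
Indeed, a particle found in a set $B$ at time $t+1$ was within $v_0$ of $B$ at time $t$, and its neighbors were within $c$. By induction, the configuration in $B$ at time $t$ is determined by the particles initially within $ct$ of $B$ and by their noises. In particular the infinite system is well defined.

A {\it steady state} is a law on locally finite configurations that has finite mean density and is invariant under translations and under the dynamics. A {\it phase} is a steady state that is not a mixture of two different ones. We use two standard facts of ergodic theory \cite{KALL}. Every steady state is a mixture of phases. In a phase, the space-time averages of the density and of the current $v_0\sum_i{\bf e}_i\,\delta({\bf x}-{\bf x}_i)$ converge in mean to constants $\rho$ and ${\bf j}$. Clearly $|{\bf j}|\le v_0\rho$.

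Let $\rho_\ell({\bf x},t)$ be the density in the cube of side $\ell$ centered at ${\bf x}$. In a phase, $\rho_\ell\to\rho$ as $\ell\to\infty$ even at fixed time, since the density is conserved. A train of bands with finite spacing counts as a single phase. We call a phase {\it moving} if ${\bf j}\neq0$, and write $\rho_{\rm c}$ for the infimum of the densities of moving phases.

We probe a state by {\it $\epsilon$-dilution}: at time zero, each particle in the half-space $x_1<0$ is removed independently with probability $\epsilon$, and the system then evolves freely. Given a speed $\kappa>c$, we put $\gamma=1-c/\kappa$. We denote by $f_{\ell,T}(s)$ the fraction of the points of $[-\kappa T,\kappa T]^d\times\{1,\dots,T\}$ at which $\rho_\ell({\bf x},t)<s$.

{\it Theorem 1.} Suppose that (a)--(c) hold and that moving phases exist. Then one of the following is true.

(i) Every moving phase obeys the lever-rule bound
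\begin{equation}
|{\bf j}|\le c\,(\rho-\rho_{\rm c}).
\label{lever}
\end{equation}

(ii) For some $\kappa>c$,
\begin{equation}
\rho_{\rm g}\equiv\inf_{\rm moving\ phases}
\left(\rho-|{\bf j}|/\kappa\right)<\rho_{\rm c}.
\label{gap}
\end{equation}
For each such $\kappa$ and each $\epsilon\in(0,1)$, some moving phase, $\epsilon$-diluted with the first axis along its current, satisfies
\begin{equation}
\liminf_{T\to\infty}\,\langle f_{\ell,T}(\rho_{\rm g})\rangle
\ge\frac{\gamma^2}{16}\,\epsilon\qquad\hbox{for every }\ell .
\label{main}
\end{equation}
If the infimum in (\ref{gap}) is attained, the same phase serves for all $\epsilon$.

Without dilution, the left side of (\ref{main}) vanishes as $\ell\to\infty$. A stable homogeneous phase would answer a weak dilution with a weak change of density. In case (ii), arbitrarily large domains of gas appear instead. Their density is below that of the flock by at least $\rho_{\rm c}-\rho_{\rm g}$, however small $\epsilon$ is, and their total thickness grows linearly in time. This is how a liquid behaves on or beyond its binodal.

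The proof rests on two lemmas. The first states that any evolution looks locally like a mixture of phases. Convergence of laws is weak convergence for the vague (local) topology on configurations.

{\it Lemma 1.} Let $P_T$ be the law of the configuration seen from a random point $({\bf x},t)$, $t\ge1$, chosen independently of the process. Suppose that any fixed space or time shift changes the law of this point by $o(1)$ in total variation as $T\to\infty$. Suppose also that the mean number of particles in each bounded set is bounded under $P_T$, uniformly in $T$. Then $(P_T)$ is tight, and each of its limit points $P$ is a steady state.

{\it Proof.} Bounded means give tightness and, by Fatou's lemma, a finite mean density for $P$. Translations are continuous, so $P$ is translation invariant. One step of the dynamics changes $P_T$ by $o(1)$. To pass to the limit we must show that $P$ gives no weight to exceptional configurations.

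Let $\zeta=\{({\bf y}_i,Q_i)\}$ record the positions one step earlier and the laws from which the present headings were drawn. These marked configurations are also tight, because steps have length $v_0$ and the marks lie in a compact set. The law of the present configuration depends continuously on $\zeta$. Passing to a subsequence, we find that under $P$ too the particles sit at ${\bf y}_i+v_0{\bf e}_i$, where, given $\zeta$, the ${\bf e}_i$ are independent and, by (b), have densities.

A squared pair distance, or the difference of two of them, is a nonconstant analytic function of the headings on a connected product of spheres. Its level sets therefore have probability zero. The mean of a given finite set of headings also takes a prescribed value with probability zero. There are countably many such events, so exceptional configurations are $P$-negligible. By (c), the transition kernel is continuous $P$-almost everywhere, and $P$ is invariant. $\square$

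The second lemma compares the diluted and undiluted systems through a window that outruns the light cone. Let $w$ be a smooth probability density supported in $(-\gamma\kappa,0)$, symmetric about the midpoint of this interval, and bounded by $2/(\gamma\kappa)$. Draw $t$ uniformly in $\{1,\dots,T\}$, then $x_1$ with density
\begin{equation}
w_t(x_1)=\frac1T\,w\!\left(\frac{x_1-\kappa t}{T}\right),
\end{equation}
and the other coordinates uniformly in $[-\kappa T,\kappa T]$. The window $w_t$ lies in $x_1<0$ at $t=0$ and in $x_1>cT$ at $t=T$. Let $P_T$ be the law of the diluted system seen from this point. To a phase of density $\sigma$ and current ${\bf j}$ we attach the number
\begin{equation}
X=\sigma-j_1/\kappa\ \ge\ \sigma(1-v_0/\kappa)\ \ge\ 0 .
\label{X}
\end{equation}
An overbar denotes the average over the phases that compose a steady state $P$.

{\it Lemma 2.} Take a translation-invariant initial law of density $\rho$ whose mean current satisfies $T^{-1}\sum_{t=1}^Tj_1(t)\to J$. After $\epsilon$-dilution, $(P_T)$ is tight, and each limit point $P$ is a steady state with
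\begin{equation}
\overline X\le\rho-J/\kappa-\tfrac12\gamma\epsilon\rho .
\label{flux}
\end{equation}

{\it Proof.} Both systems are statistically invariant under translations transverse to the first axis. Write $S_t[F]$ for the mean of $\sum_iF(x_{i,1}^t,{\bf e}_i^t)$ per unit transverse area in the diluted system, and $S_t^0[F]$ for the same quantity without dilution. Since particles move at speed $v_0$, a slab of width $W$ holds on average at most $\rho(W+2v_0t)$ particles per unit area. The window thus holds $O(T)$ of them, while $w_t=O(1/T)$ and $w_t'=O(1/T^2)$. Lemma 1 therefore applies.

Let $\Phi_t(x_1)=\int_{-\infty}^{x_1}w_t$ and $A_t=(S_t-S_t^0)[\Phi_t]$. Driven by the same noises, the two systems coincide in $x_1>ct$. Hence $A_t$ is well defined: $\Phi_t$ can be cut off far to the right, and the cutoff affects both systems identically. At time $T$, $\Phi_T$ vanishes wherever the systems differ. At time zero, the symmetry of $w$ gives $\int_{-\infty}^0\Phi_0=\gamma\kappa T/2$. Thus
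\begin{equation}
A_T=0,\qquad A_0=-\tfrac12\gamma\kappa T\epsilon\rho .
\label{ends}
\end{equation}

Put $a({\bf e})=1-v_0e_1/\kappa>0$. In one step, the coordinate $x_1-\kappa t$ of a particle changes by $-\kappa a({\bf e}^t)$, so
\[
\Phi_t(x_1^t)-\Phi_{t-1}(x_1^{t-1})
=-\kappa\,a({\bf e}^t)\,w_t(x_1^t)+O(T^{-2}).
\]
The remainder vanishes unless the particle is within $\kappa+v_0$ of the window. Summing over particles,
\[
A_t-A_{t-1}=-\kappa\,(S_t-S_t^0)[a\,w_t]+O(1/T).
\]
Now $S_t^0[a\,w_t]=\rho-j_1(t)/\kappa$. Summing over $t$ and using (\ref{ends}),
\begin{equation}
\frac1T\sum_{t=1}^TS_t[a\,w_t]\ \longrightarrow\
\rho-J/\kappa-\tfrac12\gamma\epsilon\rho .
\label{balance}
\end{equation}

Finally, take a continuous $g\ge0$ on $\mathbb R^d$ with compact support and unit integral, and let $G=\sum_ig({\bf x}_i)\,a({\bf e}_i)$. The mean of $G$ under $P_T$ differs from the left side of (\ref{balance}) by $O(1/T)$, and its mean under $P$ is $\overline X$. Since $G$ is continuous and nonnegative, Fatou's lemma gives (\ref{flux}). $\square$

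Both lemmas also hold when particles move along their old heading, as in \cite{VICSEK}. In Lemma 1, one then uses the last draw for the headings and the draw before it for the positions. In Lemma 2, one expands around the old position.

{\it Proof of Theorem 1.} If (i) fails, some moving phase has $|{\bf j}|>\kappa(\rho-\rho_{\rm c})$ with $\kappa>c$, which gives (\ref{gap}). Then $\rho_{\rm c}>0$ and $\rho_{\rm g}\ge\rho_{\rm c}(1-v_0/\kappa)>0$. Choose a moving phase with
\[
\rho-|{\bf j}|/\kappa\le\rho_{\rm g}+\tfrac14\gamma\epsilon\rho_{\rm c},
\]
a minimizer if there is one, and dilute it. Since $\rho\ge\rho_{\rm c}$, Lemma 2 gives $\overline X\le\rho_{\rm g}-\gamma\epsilon\rho_{\rm c}/4$ for every limit point $P$.

By the definition of $\rho_{\rm g}$, every moving phase has $X\ge\rho_{\rm g}$, whatever its direction. Every phase at rest has $X=\sigma$. In both cases $(\rho_{\rm g}-\sigma)_+\ge\rho_{\rm g}-X$, where $z_+=\max(z,0)$. In each phase $\rho_\ell$ has mean $\sigma$, so Jensen's inequality gives, for every $\ell$,
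\begin{align}
\rho_{\rm g}\,P(\rho_\ell<\rho_{\rm g})
&\ge\langle(\rho_{\rm g}-\rho_\ell)_+\rangle_P\nonumber\\
&\ge\overline{(\rho_{\rm g}-\sigma)_+}
\ \ge\ \tfrac14\gamma\epsilon\rho_{\rm c}.
\label{jensen}
\end{align}
Under $P$ there is almost surely no particle on the boundary of the cube, so the probability of the event in (\ref{jensen}) passes to the limit. As $P$ is an arbitrary limit point, $\liminf_TP_T(\rho_\ell<\rho_{\rm g})\ge\gamma\epsilon/4$.

The window stays inside $[-\kappa T,\kappa T]$, and $w_t$ is at most $4/\gamma$ times the uniform density on that interval. Hence, for any $s$,
\begin{equation}
\langle f_{\ell,T}(s)\rangle\ge\tfrac14\gamma\,P_T(\rho_\ell<s),
\label{window}
\end{equation}
and (\ref{main}) follows. $\square$

Theorem 1 constrains what is measured in periodic boxes of side $L$. Take stationary laws of $N$ particles with $N/L^d\to\rho$, and let
\begin{equation}
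\varphi(\rho)=\liminf_{\tau\to\infty}\,\liminf_{L\to\infty}
\Big\langle\Big|\frac1{N\tau}\sum_{t=1}^\tau\sum_i{\bf e}_i^t\Big|\Big\rangle .
\end{equation}
This is the usual order parameter, provided that an infinitely large flock does not turn in a finite time. We call the boxes homogeneous if $\lim_\ell\limsup_L\langle|\rho_\ell-\rho|\rangle=0$, and phase separated otherwise.

{\it Corollary.} Suppose that $\varphi$ vanishes below a density $\rho_{\rm t}>0$ and that $\varphi(\rho)/(\rho-\rho_{\rm t})\to\infty$ as $\rho\downarrow\rho_{\rm t}$. This includes $\varphi\sim(\rho-\rho_{\rm t})^\beta$ with any $\beta<1$. Then the transition is first order in at least one of three senses: the boxes are phase separated at all densities just above $\rho_{\rm t}$; or moving phases exist below $\rho_{\rm t}$ (hysteresis); or case (ii) holds.

{\it Proof.} Let the boxes be homogeneous at density $\rho$, and view them from a uniformly chosen point. Any bounded window eventually fits in the box, so the proof of Lemma 1 gives a steady limit $P$, with convergence of the laws over any finite number of steps. Homogeneity forces almost all phases of $P$ to have density $\rho$. The mean particle numbers in cubes thus converge to those of $P$, so these numbers are uniformly integrable.

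The total current is the average over positions of the currents in cubes of side $\tau$. By the triangle inequality, the modulus of its $\tau$-step average is at most the average of their moduli. Letting $L\to\infty$ and then $\tau\to\infty$ gives $v_0\rho\varphi\le\overline{|{\bf j}|}$. Some phase of density $\rho$ therefore has $|{\bf j}|\ge v_0\rho\varphi(\rho)$.

If the first two possibilities fail, then $\rho_{\rm c}\ge\rho_{\rm t}$ and $\rho$ can be taken arbitrarily close to $\rho_{\rm t}$ from above. This phase then violates (\ref{lever}). $\square$

The critical point of \cite{VICSEK} is thus excluded as a transition between stable homogeneous phases, and so is the mean-field value $\beta=1/2$. The same holds for the exponent in $\eta$, if $\varphi$ scales as a power of the distance to a transition line $\eta_{\rm c}(\rho)$ of finite positive slope. The linear law observed in \cite{SCT} indicates that the power one in (\ref{lever}) cannot be improved.

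Since $|{\bf j}|\le v_0\rho$, the bound (\ref{lever}) can be violated only for $1-\rho_{\rm c}/\rho<v_0/c$. For the values $v_0=0.03$ and $r_0=1$ of \cite{VICSEK}, this means within $3\%$ of threshold. Outside this narrow range a power law fitted to slow particles meets no such obstruction.

The dilution need not be imposed from outside, because the usual random initial condition supplies it. Start from Poisson positions of density $\rho$ with independent headings of a fixed law, for instance all along the first axis. Let $J(\rho)$ be the long-time average of the mean current along that axis. We call this branch {\it regular} on an interval of densities if $J$ exists and is continuous there, and no phase with a density $\sigma$ in the interval has $j_1>J(\sigma)$. An aligned start should give a regular branch across a continuous transition without hysteresis.

{\it Theorem 2.} Assume (a)--(c). Let $0<\rho_1<\rho_2$ and $\kappa>c$ satisfy
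\begin{equation}
J(\rho_2)-J(\rho_1)>\kappa\,(\rho_2-\rho_1),
\label{steep}
\end{equation}
and let the branch be regular on $[\rho_1,\rho_3]$, where $\rho_3=\rho_2(\kappa+v_0)/(\kappa-v_0)$. Then there is a density $\rho_*\in(\rho_1,\rho_3]$ with the following property. For each $s\in(\rho_1,\rho_*)$ there is a constant $C$ such that the {\it undiluted} system at density $\rho_*$ satisfies
\begin{equation}
\liminf_{T\to\infty}\frac1{T^d}\ln{\rm Prob}\,[f_{\ell,T}(s)\ge q]\ge-Cq^2
\label{ld}
\end{equation}
for all $\ell$ and all small $q>0$.

If large regions of density below $s$ had a positive free-energy cost per unit volume, the cost in (\ref{ld}) would be at least linear in $q$. The theorem says that the cost per unit volume of the dilute phase vanishes as $q\to0$. This is the thermodynamic criterion for coexistence.

{\it Proof.} Let $Y(\sigma)=\sigma-J(\sigma)/\kappa$ attain its minimum $b$ over $[\rho_1,\rho_3]$ at $\rho_*$. By (\ref{steep}), $Y(\rho_2)<Y(\rho_1)$, so $\rho_*>\rho_1$. Also $0<b<2\rho_*$. Phases with $\sigma\in[\rho_1,\rho_3]$ have $X\ge Y(\sigma)\ge b$ by regularity. Phases with $\sigma>\rho_3$ have, by (\ref{X}), $X>\rho_2(1+v_0/\kappa)\ge Y(\rho_2)\ge b$. Hence $X<b$ implies $\sigma<\rho_1$.

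Dilute the system of density $\rho_*$. Lemma 2 gives $\overline X\le b-\gamma\epsilon\rho_*/2$. Since $X\ge0$, the phases with $X<b$ have weight at least $\gamma\epsilon\rho_*/(2b)\ge\gamma\epsilon/4$. Thus $\overline{(s-\sigma)_+}\ge(s-\rho_1)\gamma\epsilon/4$. Arguing as in (\ref{jensen}) and (\ref{window}),
\[
\liminf_{T\to\infty}\langle f_{\ell,T}(s)\rangle
\ge\frac{\gamma^2}{16}\Big(1-\frac{\rho_1}s\Big)\epsilon\equiv3q .
\]
As $f_{\ell,T}\le1$, the event $E=\{f_{\ell,T}(s)\ge q\}$ has probability at least $q$ in the diluted system for large $T$.

This event depends only on the particles initially in the central cube of side $D=2(\kappa+c)T+\ell$, and on their noises. There the diluted start is Poisson, with density $(1-\epsilon)\rho_*$ in one half. Its likelihood ratio with respect to the undiluted start has second moment $\exp(\epsilon^2\rho_*D^d/2)$. By the Cauchy--Schwarz inequality, the undiluted system has
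\[
{\rm Prob}(E)\ge q^2\exp(-\epsilon^2\rho_*D^d/2).
\]
Since $\epsilon$ is proportional to $q$, this is (\ref{ld}). $\square$

Isotropy was never used, so Theorem 2 also holds in an aligning field, ${\bf u}_i\to{\bf u}_i+{\bf h}$. If $J(\rho_1)$ and $J(\rho_2)$ tend to their zero-field values as ${\bf h}\to0$, the strict inequality (\ref{steep}) survives in weak fields. Then either regularity fails or coexistence persists. A steep onset is thus not rounded by a weak field, unlike an ordinary magnetic critical point.

We next include cohesion. Following \cite{PHYSD,GC}, we take vectorial noise and replace the mean heading by
\begin{equation}
{\bf u}_i=\frac{g_{\rm a}}{n_i}\sum_{k\sim i}{\bf e}_k
+\frac{g_{\rm c}}{n_i}\sum_{k\sim i,\,k\ne i}F(r_{ik})\,\hat{\bf r}_{ik}.
\label{cohesion}
\end{equation}
Here $r_{ik}$ and $\hat{\bf r}_{ik}$ are the distance and the unit vector from $i$ to $k$, and $g_{\rm a}$, $g_{\rm c}$ are coupling constants. The force $F$ is bounded and has finitely many discontinuities. This covers the force of \cite{GC}, with metric neighbors and with the infinite core replaced by an arbitrarily strong finite one.

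Property (a) is immediate. The vector ${\bf u}_i$ is bounded, and vectorial noise has a density and depends continuously on ${\bf u}_i$, which gives (b). The rule is discontinuous only when a pair distance equals $0$, $r_0$ or a discontinuity of $F$, which gives (c). Both theorems and the corollary therefore hold, with the same $c$, for all couplings. No assumption was made on positional order, so the phases may be liquid or solid. A steep onset of motion in a cohesive medium forces it to split, under weak dilution, into parts of distinct densities, the more dilute of which is at rest. Properties (a)--(c) also hold if the sums are restricted to a fixed number of nearest neighbors within a cutoff $r_0$, however large.

In summary, conservation of particles and a finite interaction range leave two options at the onset of collective motion: a current bounded by a lever rule, or phase coexistence. The conclusion of \cite{GC} that the critical point of \cite{VICSEK} cannot be the true asymptotic behavior thus becomes a theorem about the particle system. It holds at all speeds and densities, in all dimensions $d\ge2$, for both noises, and with cohesion.

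Several theoretical questions remain. We have not proved that moving phases exist. In case (i) we obtain only an upper bound, so a continuous transition with $\beta\ge1$ is not excluded. The argument gives nothing at special points where the threshold is stationary in the density \cite{BL}. Nor does it cover incompressible flocks \cite{CTL} or Voronoi interactions without cutoff \cite{VORONOI}, which have no strict light cone. Continuous transitions have been proposed in all three situations.

Experimentally, the criterion involves only densities, currents and a signal speed. Where interactions are short ranged, a bulk current that rises with density faster than disturbances can spread points to coexistence, even in samples too small to show bands.

\end{document}
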